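# A short proof that subsequential limits of Liouville first passage percolation are weak LQG metrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pfeffer proved that, for every $\xi>0$, Liouville first passage percolation (LFPP) converges almost surely along subsequences to a weak Liouville quantum gravity (LQG) metric. The main difficulty is to show that a limit in law is a function of the field. We give a proof that never takes a limit in law. The Gaussian Poincaré inequality shows that LFPP distances are relatively compact *in probability*, and the limit is then built sample by sample. The only fact about LFPP that we import is the Ding–Gwynne tightness theorem, which is also the starting point of the original proof.

## 1. Introduction

### 1.1 The theorem

Fix $\xi>0$. Let $h$ be a whole-plane Gaussian free field (GFF), with circle averages $h_r(z)$ and $h_1(0)=0$. Let $p_t(z)=(2\pi t)^{-1}e^{-|z|^2/2t}$. The rescaled LFPP metric of a field $g$ is
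$$D^\varepsilon_g(z,w)=\mathfrak a_\varepsilon^{-1}\inf_{P:z\to w}\int_P e^{\xi\, g*p_{\varepsilon^2/2}}\,|dx| .$$
Here $\mathfrak a_\varepsilon$ is the median of the unnormalized left–right crossing length of the unit square for $g=h$.

Write $B_r(z)$ for open discs, $A(z;r,s)$ for open annuli, and $E_R=\mathbb C\setminus B_R(0)$. Metrics may take the value $\infty$, and topological terms refer to the Euclidean topology. If a metric $d$ is lower semicontinuous (lsc), a curve of finite $d$-length is also $d$-continuous, so it can be parametrized by length. We use the following notation.

- $d(\cdot,\cdot;U)$ is the internal metric on $U$.
- $d(\text{across }A)$ is the distance between the boundary circles of an annulus $A$.
- $d(\text{around }A)$ is the infimum of the lengths of loops in $A$ that separate these circles.
- $(e^u\cdot d)(z,w)$ is the infimum of $\int e^{u(P(t))}dt$ over curves from $z$ to $w$ parametrized by $d$-length.

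We say $d_n\to d$ in the *lsc topology* if $\liminf d_n(z_n,w_n)\ge d(z,w)$ whenever $(z_n,w_n)\to(z,w)$, and if for each $(z,w)$ some such sequence satisfies $d_n(z_n,w_n)\to d(z,w)$.

A *weak LQG metric* is a measurable map $g\mapsto D_g$ from distributions to lsc metrics on $\mathbb C$ with the following properties. In I–IV, $g$ is $h$ plus an arbitrary random continuous function.

- **I. Length space.** Almost surely $D_g$ is a length metric.
- **II. Locality.** For each open $U$, $D_g(\cdot,\cdot;U)$ is a.s. determined by $g|_U$.
- **III. Weyl scaling.** Almost surely $D_{g+f}=e^{\xi f}\cdot D_g$ for all continuous $f$.
- **IV. Translation invariance.** For each $z$, a.s. $D_{g(\cdot+z)}=D_g(\cdot+z,\cdot+z)$.
- **V. Tightness across scales.** There are constants $\mathfrak c_r>0$ and $\Lambda>1$ with $\Lambda^{-1}\delta^\Lambda\le \mathfrak c_{\delta r}/\mathfrak c_r\le\Lambda\delta^{-\Lambda}$ for $r>0$ and $\delta\in(0,1)$. For each annulus $A$, the variables $\mathfrak c_r^{-1}e^{-\xi h_r(0)}D_h(\text{across }rA)$ and $\mathfrak c_r^{-1}e^{-\xi h_r(0)}D_h(\text{around }rA)$, $r>0$, are tight, and so are their reciprocals.

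**Theorem 1.** *Every sequence $\varepsilon\to0$ has a subsequence $(\varepsilon_n)$ for which there is a weak LQG metric $g\mapsto D_g$, with $\mathfrak c_r=\lim_n r\mathfrak a_{\varepsilon_n/r}/\mathfrak a_{\varepsilon_n}$ for rational $r>0$, such that the following hold almost surely, simultaneously for all bounded continuous $f$.*

*(a) $D^{\varepsilon_n}_{h+f}\to D_{h+f}$ in the lsc topology.*

*(b) $D^{\varepsilon_n}_{h+f}(K,K')\to D_{h+f}(K,K')$ whenever each of $K,K'$ is either a rational point or a compact connected set with more than one point.*

This contains [P, Theorem 1.7], where (b) is stated for rational points and rational circles.

Axiom V is stated for $h$ itself, as in the restatement in [DG2]. By III it extends to $h+f$ for bounded $f$, and to every continuous $f$ if $r$ stays bounded. It cannot hold as $r\to\infty$ for all $f$, as $f(z)=|z|^2$ shows.

### 1.2 Previous work, and what is new

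Tightness of LFPP is due to Ding, Dubédat, Dunlap and Falconet [DDDF] in the subcritical phase, and to Ding and Gwynne [DG1] for all $\xi$. The subcritical axioms were proved in [DFGPS], using the Gwynne–Miller theory of local metrics [GM]. Pfeffer [P] extended that method to all $\xi$, and Contreras Hip and Zhuang [CZ] adapted it to higher dimensions. The uniqueness theorem [DG3] uses [P] as an input. I know of no other proof of Pfeffer's theorem.

That proof starts from a limit in law and imports its metric properties from [DG1]. After proving Weyl scaling, it takes five more steps:

1. It shows that the limit is a $\xi$-additive local metric.
2. It controls geodesics near thick points.
3. It proves that conditionally independent copies are bi-Lipschitz equivalent.
4. It applies the Efron–Stein inequality on a randomly shifted grid.
5. It upgrades convergence in law to convergence in probability.

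**The new ingredient is Proposition 3, which replaces all five steps.** The gradient of a log-distance with respect to the field is $\xi$ times the normalized length measure of a geodesic. This measure has little logarithmic energy at small scales, so by the Poincaré inequality the small scales of the field can be averaged out. What remains is an equi-Lipschitz family of functions of a continuous field, and Arzelà–Ascoli applies.

The limit is then a function of the field by construction. One deterministic lemma about curves yields both locality and Weyl scaling. We also prove the triangle inequality and the existence of geodesics instead of importing them.

Several ideas are borrowed. The truncated kernel is from [DFGPS]. Lemma 2 is a form of the near-independence across annuli of [MQ, GM], and is proved here. Rerouting and gluing along short loops appear in [DG1, P, DG2], and defining the limit by shrinking discs is from [DG1]. The Poincaré inequality is applied to the large scales of the field in [DDDF]. Cai [C] studies the geodesic derivative for the limiting metric. Compactness from gradient bounds on a Gaussian space is in the spirit of [DMN].

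## 2. The input

Besides standard facts about the GFF and Gaussian measures [B], we use only the following results of [DG1, Proposition 4.1 and Theorem 1.2]. Put $\kappa_\varepsilon(r)=r\mathfrak a_{\varepsilon/r}/\mathfrak a_\varepsilon$.

**(T1)** For disjoint compact connected sets $K,K'$ (points allowed), $\log D_h^\varepsilon(K,K')$ is tight as $\varepsilon\to0$. For each annulus $A$, $D^\varepsilon_h(\text{around }A)$ is tight as $\varepsilon\to0$.

**(T2)** Every sequence $\varepsilon\to0$ has a subsequence $\mathcal E$ along which $\kappa_\varepsilon(r)$ converges for each rational $r>0$. The limit is $r^{\xi Q+o(1)}$ as $r\to0$ or $r\to\infty$, where $Q=Q(\xi)>0$.

Neither statement says anything about how a limit depends on $h$. Fix $\mathcal E$ as in (T2). The field $h^{(r)}=h(r\cdot)-h_r(0)$ has the law of $h$, and a change of variables gives
$$D_h^\varepsilon(rz,rw)=\kappa_\varepsilon(r)\,e^{\xi h_r(0)}\,D^{\varepsilon/r}_{h^{(r)}}(z,w).\tag{1}$$

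**A local kernel.** Take a smooth radial function $\psi$ with $1_{B_{1/2}(0)}\le\psi\le1_{B_1(0)}$. For $\varepsilon\le1/4$, let $\varphi_\varepsilon$ be $\psi(\cdot/\sqrt\varepsilon)\,p_{\varepsilon^2/2}$, normalized to have integral one. Then $\varphi_\varepsilon\le2p_{\varepsilon^2/2}$, and $\varphi_\varepsilon-p_{\varepsilon^2/2}\to0$ in Schwartz space. Since $h$ is tempered,
$$h*\varphi_\varepsilon-h*p_{\varepsilon^2/2}\to0\quad\text{locally uniformly, a.s.}\tag{2}$$

For any distribution $g$, define $d_g^\varepsilon$ like $D_g^\varepsilon$ but with the kernel $\varphi_\varepsilon$. Write $d^\varepsilon=d^\varepsilon_h$.

The variable $h_r(0)$ is centered Gaussian with variance $|\log r|$. So (1), (2), (T1), (T2) and translation invariance modulo constants give, for all $z\in\mathbb C$ and $T>0$,
$$\lim_{r\to0}\ \limsup_{\varepsilon\in\mathcal E}\ \mathbb P\big[d^\varepsilon(z,\partial B_r(z))>T\big]=0,\tag{3}$$
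$$\lim_{R\to\infty}\ \limsup_{\varepsilon\in\mathcal E}\ \mathbb P\big[d^\varepsilon(\text{across }A(0;R/2,R))<T\big]=0.\tag{4}$$
Here $r$ and $R$ are rational.

## 3. Short loops

**Lemma 2.** *There are $C_0,\varepsilon_0>0$ with the following property. If $\varepsilon\le\varepsilon_0$ and $\varepsilon^{1/4}\le r\le1/2$, then on an event $G(\varepsilon,r)$ of probability at least $1-C_0r$,*
$$d^\varepsilon\big(\text{around }A(y;r^2,r)\big)\le\frac{C_0}{|\log r|}\,d^\varepsilon\big(\text{across }A(y;r^2,r)\big)\qquad\text{for all }y\in B_{1/r}(0).\tag{5}$$

*Proof.* By enlarging $C_0$ we may assume that $r$ is small. Let $k=\lfloor\log_8(1/r)\rfloor-1$ and $r_j=8^{-j}r$ for $1\le j\le k$. Then $r_j\ge8r^2\ge8\sqrt\varepsilon$. Fix $x\in\mathbb C$ and put
$$A_j=A(x;r_j,2r_j),\qquad V_j=A(x;r_j/2,4r_j),\qquad X_j(g)=\log\frac{d_g^\varepsilon(\text{around }A_j)}{d_g^\varepsilon(\text{across }A_j)}.$$

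The $V_j$ are disjoint. By the Markov property, $h=\sum_jg_j+\mathfrak h$, where the $g_j$ are independent zero-boundary GFFs on the $V_j$ and $\mathfrak h$ is harmonic on each $V_j$. Let $O_j$ be the oscillation of $\mathfrak h$ on $\overline{A_j}$. It has finite mean, and its law does not depend on $x,r,j$. Since $\varphi_\varepsilon$ is radial, $\mathfrak h*\varphi_\varepsilon=\mathfrak h$ on $\overline{A_j}$. Hence
$$|X_j(h)-X_j(g_j)|\le\xi O_j.$$

*The independent parts.* With the heat kernel in place of $\varphi_\varepsilon$, the variable $X_j(h)$ has the law of the log-ratio for $A(0;1,2)$ at parameter $\varepsilon/r_j\le\sqrt\varepsilon$. Changing the kernel costs at most $2\xi\sup_{B_1(x)}|h*(\varphi_\varepsilon-p_{\varepsilon^2/2})|$, whose law does not depend on $x$.

So by (T1) and (2), for any $q>0$ there are $M$ and $\varepsilon_0$ such that $\mathbb P[X_j(g_j)>M]\le q$ for all allowed $\varepsilon,r,x,j$. By independence, the probability that $X_j(g_j)>M$ for more than $k/4$ indices is at most $2^kq^{k/4}$. Fix $q$ so that this is at most $8^{-7k}$.

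*The harmonic parts.* If $f$ has finite Dirichlet energy, its harmonic part on $V_j$ has no more energy in $V_j$ than $f$ does. By the mean value property for the gradient, this harmonic part oscillates by at most $C\|\nabla f\|_{L^2(V_j)}$ on $\overline{A_j}$. The sum of these bounds is at most $C\sqrt k\,\|\nabla f\|_{L^2(\mathbb C)}$.

The Dirichlet space is the Cameron–Martin space of $h$. Therefore each centered Gaussian variable $\sum_j(\mathfrak h(u_j)-\mathfrak h(v_j))$ with $u_j,v_j\in\overline{A_j}$ has variance at most $Ck$. The supremum of these variables is $\sum_jO_j$, which has mean at most $Ck$. The Borell–TIS inequality gives a constant $M'$ with
$$\mathbb P\Big[\sum_jO_j>M'k\Big]\le8^{-7k}.$$
Off this event, at most $k/4$ indices have $O_j>4M'$.

*Conclusion.* With probability at least $1-Cr^7$, at least $k/2$ indices satisfy $X_j(h)\le M'':=M+4\xi M'$. Let $G(\varepsilon,r)$ be the event that this holds for all $O(r^{-6})$ points $x\in r^2\mathbb Z^2\cap B_{2/r}(0)$.

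Given $y$, choose such an $x$ with $|x-y|\le r^2$. The disjoint annuli $A_j$ lie in $A=A(y;r^2,r)$ and separate its boundary circles. Summing over the good indices gives
$$\tfrac k2\,d^\varepsilon(\text{around }A)\le e^{M''}\sum_j d^\varepsilon(\text{across }A_j)\le e^{M''}d^\varepsilon(\text{across }A).\qquad\square$$

## 4. Compactness in probability

**Proposition 3.** *Let $B,B'$ be disjoint closed discs with $B\subset B_R(0)$, and let $K=B'\cup E_R$. Every sequence $\varepsilon\to0$ has a subsequence along which $F_\varepsilon:=\log d^\varepsilon(B,K)$ converges in probability to a finite limit.*

*Proof.* Let $S=\overline{B_R(0)}$. For $u\in C(S)$, let $F(u)$ be the logarithm of the minimum of $\int_Pe^{\xi u}|dx|$ over rectifiable curves in $S$ from $B$ to $K$. Then $F$ is $\xi$-Lipschitz for the supremum norm, and
$$F_\varepsilon=F(h*\varphi_\varepsilon)-\log\mathfrak a_\varepsilon.$$
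By (T1) and (2), $F_\varepsilon$ is tight as $\varepsilon\to0$.

**Step 1: variance is bounded by energy.** Let $\mu$ be the measure $e^{\xi u}|dx|$ on any minimizing curve, normalized to have mass one. Using the same curve for $u+sv$ gives
$$F(u+sv)\le F(u)+\log\int e^{\xi sv}d\mu,$$
with equality at $s=0$. So $\partial_vF(u)=\xi\int v\,d\mu$ whenever this derivative exists.

Let $W$ be a centered Gaussian element of $C(S)$ with covariance $\Gamma$. Expand it as $W=\sum_i\gamma_ie_i$ with independent standard Gaussians $\gamma_i$, so that $\Gamma(x,y)=\sum_ie_i(x)e_i(y)$. The variable $F(u+W)$ is Lipschitz, hence a.s. differentiable, in each $\gamma_i$. The Gaussian Poincaré inequality gives
$$\operatorname{Var}F(u+W)\le\sum_i\mathbb E\big[\partial_{e_i}F(u+W)^2\big]=\xi^2\,\mathbb E\iint\Gamma\,d\mu\,d\mu.\tag{6}$$
Here $\mu$ comes from any minimizer for $u+W$. The double integral a.s. does not depend on that choice.

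**Step 2: geodesics are spread out.** Let $P$ be a minimizer for $u=h*\varphi_\varepsilon$. Take $r$ so small that $S\subset B_{1/r}(0)$ and that $2r$ is less than $\operatorname{diam}B$, $\operatorname{diam}B'$ and $\operatorname{dist}(B,K)$. We claim that on $G(\varepsilon,r)$,
$$\mu(B_{r^2}(y))\le\frac{C_0}{|\log r|}\,\mu(B_r(y))\qquad\text{for all }y\in S.\tag{7}$$

Suppose $P$ meets $B_{r^2}(y)$. Let $P^-$ be the part of $P$ before its first visit to $\overline{B_{r^2}(y)}$, and $P^+$ the part after its last visit. Let $\ell$ be any loop around $A=A(y;r^2,r)$.

The connected set $B\cup P^-$ meets $\overline{B_{r^2}(y)}$ and has diameter more than $2r$, so it meets $\ell$. The same holds for the union of $P^+$ with the component of $K$ in which it ends. Thus $P^-\cup\ell\cup P^+$ contains a curve from $B$ to $K$.

By minimality, the length of $P$ in $B_{r^2}(y)$ is at most $d^\varepsilon(\text{around }A)$. Also $P$ crosses $A$, so its length in $B_r(y)$ is at least $d^\varepsilon(\text{across }A)$. Now (5) gives (7).

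For small $t\ge\varepsilon^2$, let $r$ be the power of $2$ in $[t^{1/16},2t^{1/16})$. Then $r^2\ge\varepsilon^{1/4}$. Apply (7) with $r^2$ and then with $r$. Outside an event of probability $O(t^{1/16})$, this gives
$$\sup_{y\in S}\mu(B_{t^{1/4}}(y))\le \frac C{\log^2t}.$$
Splitting according to whether $|x-y|<t^{1/4}$, we obtain
$$\mathbb E\iint e^{-|x-y|^2/2t}\,\mu(dx)\,\mu(dy)\le\frac{C}{\log^2t},\tag{8}$$
with $C$ independent of $\varepsilon$ and $t$.

**Step 3: averaging out the small scales.** Fix a small $\delta>0$. Split the identity
$$\log\frac ba=\int_0^\infty\big(e^{-a^2/2t}-e^{-b^2/2t}\big)\frac{dt}{2t}$$
at $t=\delta$. This realizes the field as $h=Y+Z-c$, where:

- $Y$ is a centered Gaussian field with covariance $\pi\int_0^\delta p_t(x-y)\,dt$;
- $Z$ is an independent Gaussian field with $Z(0)=0$, which is continuous because $\mathbb E(Z(x)-Z(y))^2\le|x-y|^2/2\delta$;
- $c$ is the random constant that makes $h_1(0)=0$.

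Since $0\le\varphi_\varepsilon\le2p_{\varepsilon^2/2}$, the covariance of $Y*\varphi_\varepsilon$ is at most
$$2\int_{\varepsilon^2}^{\varepsilon^2+\delta}e^{-|x-y|^2/2t}\,\frac{dt}t.$$
Define a deterministic $\xi$-Lipschitz function on $C(S)$ by
$$\Phi_\varepsilon(u)=\mathbb E\,F(u+Y*\varphi_\varepsilon)-\log\mathfrak a_\varepsilon.$$
The constant $c$ does not affect $\mu$. Applying (6) conditionally on $Z$, and then (8), we get for all small $\varepsilon$
$$\mathbb E\big|F_\varepsilon+\xi c-\Phi_\varepsilon(Z*\varphi_\varepsilon)\big|^2\le C\int_0^{2\delta}\frac{dt}{t\log^2t}=\frac{C}{|\log2\delta|}.\tag{9}$$

**Step 4: Arzelà–Ascoli.** Almost surely $Z*\varphi_\varepsilon\to Z$ in $C(S)$. By (9) and the tightness of $F_\varepsilon$, the numbers $\Phi_\varepsilon(0)$ therefore stay bounded. The $\Phi_\varepsilon$ are equi-Lipschitz on a separable space, so a subsequence converges pointwise. Along it, $\Phi_\varepsilon(Z*\varphi_\varepsilon)$ converges a.s.

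Choose one subsequence that works for $\delta=1/m$ for all large integers $m$. The constant $c$ cancels in $F_\varepsilon-F_{\varepsilon'}$. So along this subsequence (9) gives
$$\limsup_{\varepsilon,\varepsilon'\to0}\ \mathbb P\big[|F_\varepsilon-F_{\varepsilon'}|>\eta\big]\le\frac{C}{\eta^2\log(m/2)}$$
for every $\eta>0$ and every large $m$. The left side does not depend on $m$, so it is zero. Hence $(F_\varepsilon)$ is Cauchy in probability. $\square$

## 5. The limit metric

### 5.1 Choice of the subsequence

Let $\mathcal B$ be the set of closed discs with rational center and positive rational radius. For disjoint $B,B'\in\mathcal B$ and fixed large $R$, (2) gives
$$\min\{d^\varepsilon(B,B'),d^\varepsilon(B,E_R)\}=d^\varepsilon(B,B'\cup E_R)\le(1+o(1))\,D_h^\varepsilon(B,B').$$
By (T1) and (4), this minimum equals $d^\varepsilon(B,B')$ with probability tending to one as $\varepsilon\to0$ in $\mathcal E$ and then $R\to\infty$.

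So by Proposition 3 and a diagonal argument, we may thin $\mathcal E$ so that a.s. all the limits
$$L(B,K)=\lim_{\varepsilon\in\mathcal E}d^\varepsilon(B,K),\qquad B\in\mathcal B,\quad K\in\mathcal B\cup\{E_R:R\in\mathbb N\},$$
exist and are finite. They are positive when $B\cap K=\emptyset$. By (4) and monotonicity, a.s. $L(B,E_R)\to\infty$ as $R\to\infty$.

Enumerate the rational points as $q_1,q_2,\dots$. By (3), choose decreasing rationals $\rho_n\le2^{-n}$ with
$$\limsup_{\varepsilon\in\mathcal E}\ \mathbb P\Big[\max_{i\le n}d^\varepsilon(q_i,\partial B_{\rho_n}(q_i))>1/n\Big]<2^{-n}.$$
Let $\mathcal B_n\subset\mathcal B$ be a finite family of discs of diameter less than $\rho_n^2$ whose interiors cover $B_n(0)$.

Now choose decreasing $\varepsilon_n\in\mathcal E$ with $\varepsilon_n\le\min(\varepsilon_0,\rho_n^4)$, and write $d_n=d^{\varepsilon_n}$. Take $\varepsilon_n$ so small that each of the following fails with probability $O(2^{-n})$:

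- **(i)** $d_n(B,B')\le L(B,B')+1/n$ for all $B,B'\in\mathcal B_n$.
- **(ii)** $G(\varepsilon_n,\rho_n)$ occurs.
- **(iii)** $d_n(q_i,\partial B_{\rho_n}(q_i))\le1/n$ for all $i\le n$.

By Borel–Cantelli, a.s. (i)–(iii) hold for all large $n$. By Fatou's lemma, for each $m$ the event $G(\varepsilon_n,\rho_m)$ occurs for infinitely many $n$ with probability at least $1-C_0\rho_m$. So a.s. we also have:

- **(iv)** For every large $m$, $G(\varepsilon_n,\rho_m)$ occurs for infinitely many $n$.

**Fix a sample of $h$ satisfying (2) and all these almost sure statements. The rest of this section is deterministic.**

### 5.2 Approximating points

Define
$$D(z,w)=\sup\{L(B,B'):B,B'\in\mathcal B,\ z\in\operatorname{int}B,\ w\in\operatorname{int}B'\}.$$
This function is lsc and symmetric, and it vanishes exactly on the diagonal. Directly from the definition, along any subsequence,
$$(z_n,w_n)\to(z,w)\ \Longrightarrow\ \liminf d_n(z_n,w_n)\ge D(z,w).\tag{10}$$
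We also have
$$(z_n)\text{ bounded and }d_n(z_n,w_n)\to0\ \Longrightarrow\ |z_n-w_n|\to0.\tag{11}$$
Indeed, $(w_n)$ is bounded because $L(B,E_R)\to\infty$, and (10) applies to every limit point of $(z_n,w_n)$.

Call $z$ *regular* if $D(z,w)<\infty$ for some $w\ne z$. Write $A_n(z)=A(z;\rho_n^2,\rho_n)$.

**Lemma 4.** *There are maps $\pi_n:\mathbb C\to\mathbb C$ with $|\pi_nz-z|\le\rho_n$ such that*
$$d_n(\pi_nz,\pi_nw)\to D(z,w)\qquad\text{for all }z,w.$$
*In particular, $D$ is a metric. If $K$ is as in Theorem 1(b) and $z\in K$ is regular, then for large $n$ the point $\pi_nz$ is joined to $K$ by a curve in $\overline{B_{\rho_n}(z)}$ of $d_n$-length $o(1)$.*

*Proof.* Suppose $z\ne w$ and $D(z,w)<\infty$. By (i), for large $n$ there is a curve $Q_n$ from $B_{\rho_n^2}(z)$ to $B_{\rho_n^2}(w)$ of $d_n$-length at most $D(z,w)+2/n$. It crosses $A_n(z)$, so (ii) gives $d_n(\text{around }A_n(z))\to0$.

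For each regular $z$ we can therefore choose loops $\ell_n(z)$ around $A_n(z)$ whose $d_n$-lengths tend to zero. Let $\pi_nz$ be a point of $\ell_n(z)$. For the other points let $\pi_nz=z$.

The curve $Q_n$ meets both $\ell_n(z)$ and $\ell_n(w)$, so $\limsup d_n(\pi_nz,\pi_nw)\le D(z,w)$. This inequality is trivial if $z=w$ or $D(z,w)=\infty$. The matching lower bound is (10).

A connected set containing $z$ and another point meets $\ell_n(z)$ for large $n$. If $z$ is rational, (iii) gives a curve of length $o(1)$ from $z$ to $\partial B_{\rho_n}(z)$, and this curve meets $\ell_n(z)$. $\square$

### 5.3 Approximating curves

Call a curve $P:[0,T]\to\mathbb C$ *admissible* if it is $1$-Lipschitz for $D$. For continuous $f$ put
$$I_f(P)=\int_0^Te^{\xi f(P(t))}dt.$$

**Lemma 5.** *Let continuous functions $f_n$ converge to $f$ locally uniformly, and let $d_n'=e^{\xi f_n}\cdot d_n$.*

*(a) Suppose curves $P_n$, defined for infinitely many $n$, lie in a bounded set and satisfy $\limsup\operatorname{len}(P_n;d_n')\le\lambda<\infty$. Then a subsequence, suitably parametrized, converges uniformly to an admissible curve $P$ with $I_f(P)\le\lambda$.*

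*(b) Every admissible curve $P$ from $z$ to $w$ is the uniform limit of curves $P_n$ from $\pi_nz$ to $\pi_nw$ with $\limsup\operatorname{len}(P_n;d_n')\le I_f(P)$.*

*Proof.* (a) The $d_n$-lengths $T_n$ of the curves are bounded, so we may assume $T_n\to T$. Parametrize $P_n$ by $d_n$-length and keep it constant after time $T_n$. By (11) the curves are equicontinuous. A subsequential uniform limit $P$ is constant after time $T$, and it is admissible by (10). Finally,
$$\operatorname{len}(P_n;d_n')=\int_0^{T_n}e^{\xi f_n(P_n(t))}dt\to\int_0^Te^{\xi f(P(t))}dt.$$

(b) Assume $T>0$. By Lemma 4 we can let $m=m_n\to\infty$ so slowly that, for large $n$ and with $t_i=iT/m$,
$$d_n\big(\pi_nP(t_{i-1}),\pi_nP(t_i)\big)<(1+1/m)\,T/m\qquad(1\le i\le m).$$
Join these points to get a curve $P_n:[0,T]\to\mathbb C$ with $P_n(t_i)=\pi_nP(t_i)$ and $d_n$-speed at most $1+1/m$. By (11), $P_n\to P$ uniformly. Its $d_n'$-length is at most $(1+1/m)\int_0^Te^{\xi f_n(P_n(t))}dt$, which tends to $I_f(P)$. $\square$

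Suppose $D(z,w)<\infty$. Almost shortest $d_n$-curves from $\pi_nz$ to $\pi_nw$ stay bounded, because $L(B,E_R)\to\infty$. Part (a) with $f_n=0$ then shows that **$z$ and $w$ are joined by a $D$-geodesic.**

For an open set $U$ and continuous $f$, let $D^{f,U}(z,w)$ be the infimum of $I_f(P)$ over admissible curves in $U$ from $z$ to $w$. Reparametrizing by length does not increase $I_f$, so $D^{f,\mathbb C}=e^{\xi f}\cdot D$.

**Lemma 6.** *The function $D^{f,U}$ is lsc on $U\times U$. Moreover, $e^{\xi f}\cdot D$ is a length metric whose internal metric on $U$ is $D^{f,U}$, and $e^{\xi f'}\cdot(e^{\xi f}\cdot D)=e^{\xi(f+f')}\cdot D$ for all continuous $f'$.*

*Proof.* Let $z\ne w$ be in $U$. Let $P_k$ be admissible curves in $U$ with $I_f(P_k)\le\lambda$ whose endpoints tend to $z$ and $w$. For lower semicontinuity we must show $D^{f,U}(z,w)\le\lambda$.

The $P_k$ reach a fixed small circle around $z$ within bounded time. Since $D$ is lsc, $D(z,z')<\infty$ for some $z'$ on that circle. Let $\gamma$ be a geodesic from $z$ to $z'$.

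For large $m$, Lemma 4 gives $\limsup_nd_n(\text{across }A_m(z))\le D(z,z')$. By (iv) and Lemma 5(a), there is a loop in $\overline{A_m(z)}$ that surrounds $z$ and has $D$-length at most $C_0D(z,z')/|\log\rho_m|$. Here we use that a uniform limit of loops that each meet a given curve also meets that curve.

This loop meets $P_k$ for all large $k$. It also meets $\gamma$ before $\gamma$ leaves $B_{2\rho_m}(z)$. That exit time tends to zero as $m\to\infty$, because $\gamma$ is injective. So for large $k$, the point $z$ is joined to $P_k$ inside $B_{2\rho_m}(z)$ by a curve of $D$-length $o_m(1)$. The same holds at $w$. Hence $D^{f,U}(z,w)\le\lambda+o_m(1)$, as required.

For the remaining claims, fix a compact set $X$ and $\eta>0$. By lower semicontinuity,
$$\inf\{D(z,w):z\in X,\ |z-w|=\eta\}>0.$$
So $I_f$ is bounded away from zero on admissible curves from $z\in X$ that leave $B_\eta(z)$, while short geodesics from $z$ stay in $B_\eta(z)$. It follows that
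$$(e^{\xi f}\cdot D)(z,w)=(e^{\xi f(z)}+o(1))\,D(z,w),$$
uniformly in $z\in X$, as either distance tends to zero. By Riemann sums, the length element of $e^{\xi f}\cdot D$ is $e^{\xi f}$ times that of $D$. All the remaining claims follow. $\square$

## 6. Proof of Theorem 1

**The map $g\mapsto D_g$.** For any distribution $g$, open set $U$, and $z,w\in U$, put
$$\Delta_g^U(z,w)=\sup_{B\ni z,\ B'\ni w}\ \inf_{V\Subset U}\ \liminf_{n\to\infty}\ d_g^{\varepsilon_n}(B,B';V).\tag{12}$$
Here $B,B'$ range over open discs, and $V$ over open sets with compact closure in $U$. By monotonicity, rational discs and one exhausting sequence of sets $V$ suffice. Since the support of $\varphi_{\varepsilon_n}$ shrinks to a point, $\Delta_g^U$ depends only on $g|_U$.

Let $D_g=\Delta_g^{\mathbb C}$ if this is a metric. Otherwise let $D_g$ be the Euclidean metric.

To check measurability, note that $\Delta_g^U$ is a countable supremum of lsc functions $a(g)1_{B\times B'}$, with each $a$ measurable in $g|_U$. Minima over compact sets commute with increasing limits of lsc functions, and they generate the Borel $\sigma$-algebra of the lsc topology. So $g|_U\mapsto\Delta_g^U$ is measurable.

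The function $\Delta=\Delta_g^{\mathbb C}$ is symmetric and zero on the diagonal. It is a metric exactly when
$$\min_{B\times B''}\Delta\le\min_{(x,y,z)\in B\times B'\times B''}\big(\Delta(x,y)+\Delta(y,z)\big)\qquad\text{for all }B,B',B''\in\mathcal B,$$
and the left side is positive for disjoint $B,B''$. These are countably many measurable conditions. Hence $g\mapsto D_g$ is measurable.

**Axioms I–IV.** Take the sample $h$ fixed in Section 5 and any continuous $f$. Apply Lemma 5 with $f_n=f*\varphi_{\varepsilon_n}$, so that $d_n'=d^{\varepsilon_n}_{h+f}$. For $g=h+f$, the quantity under the supremum in (12) is at most $D^{f,U}(z,w)$ by part (b). It is at least $D^{f,U}(\overline B\cap U,\overline{B'}\cap U)$ by part (a). Since $D^{f,U}$ is lsc,
$$\Delta^U_{h+f}=D^{f,U}\qquad\text{for all continuous }f\text{ and all open }U.$$
By Lemma 6,
$$D_{h+f}=e^{\xi f}\cdot D\qquad\text{and}\qquad D_{h+f}(\cdot,\cdot;U)=\Delta^U_{h+f},$$
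and Axioms I, II and III follow. Formula (12) commutes with translations, so Axiom IV holds for every $g$ and $z$.

**Convergence.** Let $f$ be bounded and continuous, and put
$$f_n=(h+f)*p_{\varepsilon_n^2/2}-h*\varphi_{\varepsilon_n}.$$
By (2), $f_n\to f$ locally uniformly. Now $d_n'=D^{\varepsilon_n}_{h+f}$. Curves of bounded $d_n'$-length that start in a bounded set stay bounded, because
$$\liminf_nd_n'(B,E_R)\ge e^{-\xi\|f\|_\infty}L(B,E_R)\to\infty\qquad(R\to\infty).$$
So Lemma 5(a) gives $\liminf d_n'(z_n,w_n)\ge D_{h+f}(z,w)$ whenever $(z_n,w_n)\to(z,w)$. Lemma 5(b) then gives $d_n'(\pi_nz,\pi_nw)\to D_{h+f}(z,w)$. This proves part (a) of the theorem.

For part (b) we may assume $K\cap K'=\emptyset$. The bound $\liminf d_n'(K,K')\ge D_{h+f}(K,K')$ follows from (a) and compactness. If $z\in K$ and $w\in K'$ satisfy $D_{h+f}(z,w)<\infty$, then both points are regular. By Lemma 4,
$$d_n'(K,K')\le d_n'(\pi_nz,\pi_nw)+o(1)\to D_{h+f}(z,w).$$
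Taking the infimum over $z$ and $w$ proves (b).

**Axiom V.** For all $r>0$ set $\mathfrak c_r=\liminf_n\kappa_{\varepsilon_n}(r)$. By (T2) this is a limit for rational $r$.

For $s\in[1/2,1]$, (1) gives
$$\kappa_\varepsilon(s)=e^{-\xi h_s(0)}\,\frac{D_h^\varepsilon(\text{across }A(0;s,4s))}{D^{\varepsilon/s}_{h^{(s)}}(\text{across }A(0;1,4))}.$$
Since $A(0;1,2)\subset A(0;s,4s)\subset A(0;1/2,4)$, (T1) shows that the logarithm of the right side is tight, uniformly in $s$. The left side is deterministic, so $C^{-1}\le\kappa_\varepsilon(s)\le C$ for all small $\varepsilon$.

Now $\kappa_\varepsilon(sr)=\kappa_\varepsilon(r)\kappa_{\varepsilon/r}(s)$ and $\mathfrak c_1=1$. Hence $0<\mathfrak c_r<\infty$ and $C^{-1}\le\mathfrak c_{sr}/\mathfrak c_r\le C$. Iterating gives the required bounds on $\mathfrak c_{\delta r}/\mathfrak c_r$.

Fix an annulus $A$ and a concentric annulus $A'\Subset A$. For each $r>0$, part (b) of the theorem and Lemma 5(a) give, respectively,
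$$D_h(\text{across }rA)=\lim_nD_h^{\varepsilon_n}(\text{across }rA),$$
$$D_h(\text{around }rA)\le\liminf_nD_h^{\varepsilon_n}(\text{around }rA').$$
Pass to a deterministic subsequence along which $\kappa_{\varepsilon_n}(r)\to\mathfrak c_r$, and write $N_r=\mathfrak c_re^{\xi h_r(0)}$. By (1) and Fatou's lemma,
$$\mathbb P\big[\,|\log (N_r^{-1}D_h(\text{across }rA))|>T\big]\le\limsup_{\varepsilon\to0}\mathbb P\big[\,|\log D_h^\varepsilon(\text{across }A)|>T\big],$$
$$\mathbb P\big[N_r^{-1}D_h(\text{around }rA)>T\big]\le\limsup_{\varepsilon\to0}\mathbb P\big[D_h^\varepsilon(\text{around }A')>T\big].$$
The right sides do not depend on $r$, and by (T1) they tend to zero as $T\to\infty$.

Finally, loops around $A$ have Euclidean diameter bounded below, so each crosses one of finitely many fixed annuli $A^1,\dots,A^J$. Thus
$$D_h(\text{around }rA)\ge\min_jD_h(\text{across }rA^j).$$
This gives tightness of the remaining reciprocals and completes the proof. $\blacksquare$
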